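\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lp}{\tilde L^p}
\allowdisplaybreaks

\title{\bf Dimension-Free Stability for Particle Systems with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The McKean--Dobrushin stability estimate, with constants independent of the number of particles, is extended from Lipschitz to singular interactions. The drift of a Brownian particle in $\R^d$ need only be uniformly locally in $L^p$, $p>d\vee2$, in its own position, and have bounded differences in the other positions. As consequences we obtain dimension-free Wasserstein, entropy-cost and Talagrand inequalities, and pathwise mean field approximation on arbitrary weighted graphs. For $d\ge2$ the estimate holds for Riesz forces of size $|z|^{-\beta}$ with $\beta<1$, and it fails at $\beta=1$.
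\end{abstract}

\section{Introduction and main results}

If $N$ Brownian particles interact through a Lipschitz force, Gronwall's lemma shows that their paths are Lipschitz functions of the initial configuration and of perturbations of the drift, with constants independent of $N$. This estimate goes back to McKean \cite{Mc} and Dobrushin \cite{Do}. It underlies the synchronous coupling with the limit equation \cite{Sz} and concentration inequalities that are uniform in $N$ \cite{DLR}.

For singular drifts, the noise replaces Gronwall's lemma in any fixed dimension, see \cite{Zv,Ve,KR,XXZZ}. Wang \cite{W} proved derivative estimates and a Bismut formula for McKean--Vlasov SDEs with a singular drift and a Lipschitz dependence on the law. Entropy-cost inequalities and a Bismut formula for singular interactions were later obtained in \cite{HRW,Ren}. These results concern the limit equation. For the particle system, Zvonkin's transform takes place in $\R^{Nd}$ and its constants depend on $N$.

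The convergence of singular systems to their limit is well developed. Entropy bounds are given in \cite{JW,La,SW,HZZ}, and rates uniform in time for integrable kernels in \cite{CRT}. Pathwise convergence for $L^p$ kernels is proved in \cite{HRZ}, with the optimal rate for bounded kernels. But a comparison of two copies of the system through the limit equation leaves an additive error, which does not vanish when the initial configurations approach each other. To our knowledge, it has remained open whether the McKean--Dobrushin estimate itself survives when the interaction is singular, even for a bounded measurable mean field kernel.

We prove that it does, for unbounded, nonlinear and non-exchangeable interactions. The scheme comes from \cite{W}: estimate the derivative process uniformly in the starting point, remove the interaction by applying Girsanov's theorem to a decoupled equation, and use Bismut's integration by parts to avoid differentiating a measurable function. In \cite{W} the law is frozen once and one Zvonkin equation is solved. Here the derivative process is expanded in a series, and for each term we decouple only the particles occurring in that term.

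Several tools are borrowed. Decoupling a group of particles is the partial Girsanov transform of \cite{JTT}. Iterated integrals of derivatives of a rough drift were studied in \cite{Da,MNP}, and were estimated in fixed dimension through a chain of backward equations in \cite{RZ,KM}. The new points are that these integrals obey a bound independent of the dimension (Lemma \ref{L3}), and that decoupling $k$ particles costs at most $\e^k$, whatever the size of the system (Lemma \ref{L4}).

\subsection{Singular particle systems}

Let $d,N\ge1$ and $\lambda\ge0$. Let $W=(W^1,\dots,W^N)$ be a Brownian motion on $(\R^d)^N$, defined on a complete filtered probability space $(\Omega,\{\F_t\}_{t\ge0},\PP)$. For measurable $b=(b^1,\dots,b^N):[0,\infty)\times(\R^d)^N\to(\R^d)^N$, consider
\begin{equation}\label{E}
\dd X^i_t=\{b^i_t(X_t)-\lambda X^i_t\}\dd t+\dd W^i_t,\qquad 1\le i\le N.
\end{equation}
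We write $|\cdot|$ for Euclidean and operator norms, and $\|\cdot\|_m$ for the norm in $L^m(\PP)$.

\begin{defn}
Let $u$ be a progressively measurable process on $(\R^d)^N$. A continuous adapted process $Y$ is called a $u$-solution if, $\PP$-a.s. for all $t\ge0$,
\[
\int_0^t\{|b_s(Y_s)|^2+|u_s|^2\}\dd s<\infty,\qquad
Y_t=Y_0+\int_0^t\{b_s(Y_s)-\lambda Y_s+u_s\}\dd s+W_t .
\]
A solution of \eqref{E} is a $0$-solution. It is strong if it is adapted to the completed filtration generated by its initial value and $W$.
\end{defn}

The square integrability is the convention of \cite{KR}. We denote by $P_t^*\mu$ the law at time $t$ of the solution with initial law $\mu$. The relative entropy is denoted by $\Ent$, and $\W_m$ is the $L^m$-Wasserstein distance for the metric $(\sum_i|x^i-y^i|^m)^{1/m}$.

\subsection{The interdependence matrix}

For $f$ on $\R^d$, let $\|f\|_{\Lp}:=\sup_z\|1_{B(z,1)}f\|_{L^p}$ be the localized norm of \cite{XXZZ}. For $x\in(\R^d)^N$ put $x^{-i}:=(x^j)_{j\ne i}$, and for $f$ on $[0,\infty)\times(\R^d)^N$ let
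\[
\|f\|_{(i)}:=\sup_{t,\,x^{-i}}\|f_t(\cdot,x^{-i})\|_{\Lp},
\]
where the dot stands for the variable $x^i$.

An interdependence matrix is an $N\times N$ matrix $\Xi=(\xi_{ij})$ with nonnegative entries and zero diagonal, whose row sums and column sums are at most $1$. We associate with it
\[
\Pi:=(2I-\Xi)^{-1}=\sum_{n\ge0}2^{-n-1}\Xi^n .
\]
The row and column sums of $\Pi$ are at most $1$, so $\Pi$ is a contraction on every $\ell^m$. In the mean field case, $\xi_{ij}=\frac1{N-1}$ for $i\ne j$, we have $\Pi_{ij}\le\frac12 1_{\{i=j\}}+\frac1{2(N-1)}$.

\subsection{Main results}

Our only assumption is the following.

\begin{enumerate}
\item[$(H)$] There exist $p\in(d\vee2,\infty)$, $\kappa>0$ and an interdependence matrix $\Xi$ such that, for all $i,t,x,y$,
\[
\|b^i\|_{(i)}\le\kappa,\qquad
\|b^i_t(\cdot,x^{-i})-b^i_t(\cdot,y^{-i})\|_{\Lp}\le\kappa\sum_{j\ne i}\xi_{ij}1_{\{x^j\ne y^j\}}.
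\]
\end{enumerate}

No continuity is required. For example, $(H)$ holds for
\[
b^i_t(x)=b^{(0)}_t(x^i)+\sum_{j}\xi_{ij}K^{ij}_t(x^i,x^j)
\]
when $\|b^{(0)}_t\|_{\Lp}$ and $\|K^{ij}_t(\cdot,y)\|_{\Lp}$ are at most $\kappa/2$. This covers all kernels with $|K_t^{ij}(z,y)|\le C(1+|z-y|^{-\beta})$ and $0\le\beta<1\wedge\frac d2$. It also holds for $b^i_t(x)=B_t(x^i,\frac1{N-1}\sum_{j\ne i}\delta_{x^j})$ when $\mu\mapsto B_t(\cdot,\mu)\in\Lp$ is bounded and Lipschitz in total variation, uniformly in $t$. Throughout, we set
\[
\alpha:=\frac12-\frac d{2p}\in\Big(0,\frac12\Big).
\]

The first result says that bounded differences have the same effect as Lipschitz constants.

\begin{thm}\label{T1}
Assume $(H)$.
\begin{enumerate}
\item[$(1)$] For every $\F_0$-measurable $X_0$, \eqref{E} has a unique solution, and it is strong.
\item[$(2)$] For every $m\ge1$ there is a constant $c=c(d,p,\kappa,m)$ such that, with
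\[
\omega_m:=c(1+\lambda)^{1-\alpha}-\lambda,
\]
any solution $X$ and any $u$-solution $Y$ satisfy, for all $i$ and $t\ge0$,
\begin{equation}\label{M1}
\|X^i_t-Y^i_t\|_m\le6\sum_{j}\Pi_{ij}\Big\{\e^{\omega_mt}\|X^j_0-Y^j_0\|_m+\int_0^t\e^{\omega_m(t-s)}\|u^j_s\|_m\dd s\Big\}.
\end{equation}
\item[$(3)$] For every $m\ge1$ and $T>0$ there is a constant $C=C(d,p,\kappa,m,\lambda,T)$ such that
\begin{equation}\label{M2}
\Big\|\sup_{t\le T}|X^i_t-Y^i_t|\Big\|_m\le C\sum_{j}\Pi_{ij}\Big\{\|X^j_0-Y^j_0\|_m+\int_0^T\|u^j_s\|_m\dd s\Big\}.
\end{equation}
\end{enumerate}
\end{thm}

No constant depends on $N$ or $\Xi$, and the particles may start arbitrarily close to each other. Moreover, $\omega_m<0$ as soon as $\lambda$ exceeds a threshold depending only on $(d,p,\kappa,m)$. From now on $\omega:=\omega_2$. The next result gives functional inequalities that are uniform in $N$.

\begin{thm}\label{T2}
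Assume $(H)$. Let $\mu,\nu$ be probability measures on $(\R^d)^N$, and let $t>0$.
\begin{enumerate}
\item[$(1)$] $\W_m(P_t^*\mu,P_t^*\nu)\le6\e^{\omega_mt}\,\W_m(\mu,\nu)$ for all $m\ge1$, and
\begin{equation}\label{EC}
\Ent(P_t^*\mu|P_t^*\nu)\le\frac{18\,\W_2(\mu,\nu)^2}{\int_0^t\e^{-2\omega s}\dd s}.
\end{equation}
\item[$(2)$] Let $P^x$ be the law on $C([0,T];(\R^d)^N)$ of the solution starting at $x$. Let $\W_{2,T}$ be the $L^2$-Wasserstein distance for the metric $(\sum_i\sup_{s\le T}|x^i_s-y^i_s|^2)^{1/2}$. There is $C=C(d,p,\kappa,\lambda,T)$ such that
\begin{equation}\label{TP}
\W_{2,T}(Q,P^x)^2\le C\,\Ent(Q|P^x)
\end{equation}
for every probability measure $Q$ on the path space. Moreover,
\begin{equation}\label{TM}
\W_2(\nu,P_t^*\delta_x)^2\le72\Big(\int_0^t\e^{2\omega s}\dd s\Big)\Ent(\nu|P_t^*\delta_x).
\end{equation}
\item[$(3)$] If $b$ does not depend on time and $\omega<0$, then \eqref{E} has a unique invariant probability measure $\pi$, and
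\[
\W_2(\mu,\pi)^2\le\frac{36}{|\omega|}\Ent(\mu|\pi),\qquad
\Ent(P_t^*\mu|\pi)\le\frac{6^4}{\e^{2|\omega|t}-1}\Ent(\mu|\pi).
\]
\end{enumerate}
\end{thm}

Inequality \eqref{EC} is a particle counterpart of the entropy-cost inequality in \cite{HRW}. Inequality \eqref{TP} extends to singular interactions the dimension-free transport inequality known for Lipschitz systems \cite{DGW,DLR}. Assertion (3) requires no gradient structure.

Finally, we compare \eqref{E} with independent particles. For $\mu=(\mu^1,\dots,\mu^N)$ let
\[
\bar b^i_t(z,\mu):=\int b^i_t(z,y^{-i})\prod_{j\ne i}\mu^j(\dd y^j),
\]
with value $0$ on the null set of $z$ where the integral does not converge absolutely. The independent projection of \eqref{E}, see \cite{JPS,La2}, is
\begin{equation}\label{IP}
\dd\bar X^i_t=\{\bar b^i_t(\bar X^i_t,\mu_t)-\lambda\bar X^i_t\}\dd t+\dd W^i_t,\qquad \mu^i_t=\text{law of }\bar X^i_t .
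\end{equation}

\begin{thm}\label{T3}
Assume $(H)$, and let $\bar X_0$ be $\F_0$-measurable with independent components. Then \eqref{IP} has a unique solution. Put $r_j:=(\sum_l\xi_{jl}^2)^{1/2}$. For any solution $X$ of \eqref{E},
\[
\Big\|\sup_{t\le T}|X^i_t-\bar X^i_t|\Big\|_2\le C\sum_j\Pi_{ij}\big\{\|X^j_0-\bar X^j_0\|_2+r_j\big\}
\]
with $C=C(d,p,\kappa,\lambda,T)$. If $\omega<0$, then with $C=C(d,p,\kappa,\lambda)$,
\[
\|X^i_t-\bar X^i_t\|_2\le\sum_j\Pi_{ij}\big\{6\e^{\omega t}\|X^j_0-\bar X^j_0\|_2+Cr_j\big\},\qquad t\ge0.
\]
\end{thm}

For $b^i_t(x)=\frac1{N-1}\sum_{j\ne i}K_t(x^i,x^j)$ and i.i.d.\ initial values $\bar X^i_0$, the $\bar X^i$ are independent copies of the McKean--Vlasov solution, and $r_j=(N-1)^{-1/2}$. So the pathwise rate proved in \cite{HRZ} for bounded kernels holds for unbounded ones, with an arbitrary law of $X_0$.

We do not treat multiplicative noise, and the long time statements are restricted to large $\lambda$. The allowed singularity of Riesz forces, however, is optimal for $d\ge2$.

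\begin{rem}
Let $d\ge2$, $N=2$, $\lambda=0$ and $b^1(x)=-b^2(x)=\frac{x^1-x^2}{2|x^1-x^2|^2}$. The difference $U=X^1-X^2$ has generator $\Delta+|z|^{-2}z\cdot\nabla$. So $\rho=|U|$ has generator $\partial_r^2+\frac dr\partial_r$ and never reaches $0$. For $U_0=e_1$, the skew product decomposition gives
\[
g(t):=\E\langle U_t,e_1\rangle=\E\big[\rho_t\,\e^{-(d-1)\int_0^t\rho_s^{-2}\dd s}\big].
\]
Let $\gamma\in(0,1)$ solve $\gamma^2+(d-1)\gamma=d-1$. Then $\rho_t^\gamma\e^{-(d-1)\int_0^t\rho_s^{-2}\dd s}$ is a martingale. Under the law weighted by it, $\rho$ has generator $\partial_r^2+\frac{d+2\gamma}r\partial_r$, and $g(t)$ is the mean of $\rho_t^{1-\gamma}$. Hence $g(t)\to\infty$ as $t\to\infty$. By scaling and symmetry, $U_0=\pm\varepsilon e_1$ gives $\E\langle U_1,e_1\rangle=\pm\varepsilon g(\varepsilon^{-2})$. Thus no estimate of the form \eqref{M1} holds for $\beta=1$.
\end{rem}

Section 2 contains the estimates for independent particles. The three theorems are proved in Sections 3, 4 and 5.

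\section{Estimates for independent particles}

A function $f_t(x)$ is called \emph{regular} if it is smooth in $x$, and if it and all its $x$-derivatives are bounded and continuous in $(t,x)$.

Let $\|f\|_{(i)}<\infty$. Extend $f$ by $0$ to negative times and convolve it with a product mollifier in $(t,x^1,\dots,x^N)$. This gives regular functions $f^{(\ell)}$ converging to $f$ a.e. By Minkowski's inequality $\|f^{(\ell)}\|_{(i)}\le\|f\|_{(i)}$, and for the same reason $b^{(\ell)}$ satisfies $(H)$ whenever $b$ does.

In this section $Z$ solves \eqref{E} with $b=0$ and $Z_0=x$, and $L:=\frac12\Delta-\lambda z\cdot\nabla$. The law $\gamma_r$ of $Z_r$ is Gaussian with mean $\e^{-\lambda r}x$ and covariance $q_rI$, where $q_r=\int_0^r\e^{-2\lambda s}\dd s$. Summing the density of $Z_r^i$ over unit cubes gives
\begin{equation}\label{G0}
\E|f_r(Z_r)|^p\le C(d,p,\lambda)(r\wedge1)^{-d/2}\|f\|_{(i)}^p,\qquad r>0.
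\end{equation}
For $r\le\frac1{1+\lambda}$ we have $r/3\le q_r\le r$. Let $\|\cdot\|_{\gamma_r}$ be the norm of $L^2(\gamma_r)$, and set
\[
D_r(\varphi)^2:=\|\nabla\varphi\|_{\gamma_r}^2+r^{-1}\|\varphi\|_{\gamma_r}^2 .
\]

\begin{lem}\label{L1}
There is $c_0=c_0(d,p)$ such that, for $0<r\le\frac1{1+\lambda}$, $1\le i\le N$ and $\varphi,\psi\in C_b^1((\R^d)^N)$,
\begin{equation}\label{G1}
\|f_r\varphi\|_{\gamma_r}^2\le c_0r^{2\alpha}\|f\|_{(i)}^2\big\{\|\nabla_i\varphi\|_{\gamma_r}^2+r^{-1}\|\varphi\|_{\gamma_r}^2\big\}.
\end{equation}
If $f$ is real and regular, and $\partial$ is the derivative in any one of the $Nd$ coordinates, then
\begin{equation}\label{G2}
|\gamma_r(\varphi\psi\,\partial f_r)|\le c_0r^\alpha\|f\|_{(i)}D_r(\varphi)D_r(\psi).
\end{equation}
\end{lem}

\begin{proof}
Write $\gamma=\gamma_r$ and $q=q_r$. Let $\eta(z)$ be the coordinate of $(z-\e^{-\lambda r}x)/q$ corresponding to $\partial$. Bismut's formula for $Z$ is the Gaussian identity $\gamma(\partial h)=\gamma(\eta h)$. With $h=\eta\varphi^2$ it reads $\|\eta\varphi\|_\gamma^2=q^{-1}\|\varphi\|_\gamma^2+2\gamma(\eta\varphi\,\partial\varphi)$, so that
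\begin{equation}\label{G3}
\|\eta\varphi\|_\gamma\le q^{-1/2}\|\varphi\|_\gamma+2\|\partial\varphi\|_\gamma .
\end{equation}
Fix $z^{-i}$, and let $Q\subset\R^d$ be a cube of side $\sqrt q\le1$. Since $p>d\vee2$, H\"older's and Sobolev's inequalities give, for functions $h$ of $z^i$,
\[
\|f_rh\|_{L^2(Q)}^2\le\|f_r\|_{L^p(Q)}^2\|h\|_{L^{2p/(p-2)}(Q)}^2
\le C\|f\|_{(i)}^2q^{-d/p}\big\{\|h\|_{L^2(Q)}^2+q\|\nabla_ih\|_{L^2(Q)}^2\big\},
\]
with $C=C(d,p)$. Take for $h$ the product of $\varphi$ and the square root of the density of $\gamma$. Sum over a partition of $\R^d$ into such cubes, and integrate in $z^{-i}$. In $L^2(\dd z)$ the norm of $\partial h$ equals $\|\partial\varphi-\frac12\eta\varphi\|_\gamma$. Applying \eqref{G3} to the $d$ coordinates of $z^i$, we obtain \eqref{G1}. Next,
\[
\gamma(\varphi\psi\,\partial f_r)=\gamma\big(f_r\psi\,(\eta\varphi-\partial\varphi)\big)-\gamma(f_r\varphi\,\partial\psi).
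\]
So \eqref{G2} follows from the Cauchy--Schwarz inequality, \eqref{G1} and \eqref{G3}, after enlarging $c_0$.
\end{proof}

The next lemma is a Khasminskii estimate whose exponent is linear in $N$.

\begin{lem}\label{L2}
Let $f^1,\dots,f^N$ be measurable, possibly vector valued, with $\|f^i\|_{(i)}\le A$. If $t\le\frac1{1+\lambda}$ and $c_0A^2t^{2\alpha}\le\alpha$, then
\[
\E\exp\Big[\sum_{i=1}^N\int_0^t|f^i_s(Z_s)|^2\dd s\Big]\le\e^{N/2}.
\]
\end{lem}

\begin{proof}
By mollification and Fatou's lemma we may take the $f^i$ regular. Let $V=\sum_i|f^i|^2$ and $\varphi_s(z)=\E[\exp\int_s^tV_r(Z_r)\dd r\,|\,Z_s=z]$. Then $\varphi$ is regular on $[0,t]$, $(\partial_s+L)\varphi=-V\varphi$ and $\varphi_t=1$. By It\^o's formula and \eqref{G1},
\begin{align*}
\frac{\dd}{\dd s}\|\varphi_s\|_{\gamma_s}^2&=\|\nabla\varphi_s\|_{\gamma_s}^2-2\gamma_s(V_s\varphi_s^2)\\
&\ge(1-2c_0A^2s^{2\alpha})\|\nabla\varphi_s\|_{\gamma_s}^2-2c_0A^2Ns^{2\alpha-1}\|\varphi_s\|_{\gamma_s}^2 .
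\end{align*}
The first term is nonnegative, since $2\alpha<1$. Integrating over $(0,t]$ gives $\varphi_0(x)^2\le\exp[c_0A^2Nt^{2\alpha}/\alpha]\le\e^N$.
\end{proof}

\begin{lem}\label{L3}
Let $f^1,\dots,f^n$ be real and regular, with $\|f^k\|_{(i_k)}\le1$ for some indices $i_k$. Let each $\partial^k$ be the derivative in one of the $Nd$ coordinates, and set
\[
\mathcal I:=\int_{0<t_1<\dots<t_n<t}\ \prod_{k=1}^n(\partial^kf^k_{t_k})(Z_{t_k})\,\dd t_1\cdots\dd t_n .
\]
Then, with $c_1:=4c_0/\alpha$, for $t\le\frac1{1+\lambda}$ and every even integer $m\ge2$,
\[
\|\mathcal I\|_m\le(c_1mt^\alpha)^n .
\]
\end{lem}

\begin{proof}
(a) The mean. Let $w^{n+1}=1$, and for $k=n,\dots,1$ define
\[
w^k_s(z):=\int_s^t\E\big[(w^{k+1}_r\partial^kf^k_r)(Z_r)\,\big|\,Z_s=z\big]\dd r .
\]
These functions are regular on $[0,t]$, and $w^1_0(x)=\E\mathcal I$ by the Markov property. Moreover, $(\partial_s+L)w^k=-w^{k+1}\partial^kf^k$ and $w^k_t=0$. By It\^o's formula and \eqref{G2},
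\begin{align*}
\|w^k_s\|_{\gamma_s}^2+\int_s^t\|\nabla w^k_r\|_{\gamma_r}^2\dd r
&=2\int_s^t\gamma_r(w^k_rw^{k+1}_r\partial^kf^k_r)\dd r\\
&\le2c_0\int_0^tr^\alpha D_r(w^k_r)D_r(w^{k+1}_r)\dd r .
\end{align*}
Put
\[
\mathcal E_k:=\sup_{0<s\le t}\|w^k_s\|_{\gamma_s}^2+\int_0^t\|\nabla w^k_r\|_{\gamma_r}^2\dd r<\infty .
\]
Since $\int_0^tr^{\alpha-1}\dd r=t^\alpha/\alpha$, we have $\int_0^tr^\alpha D_r(w^k_r)^2\dd r\le\alpha^{-1}t^\alpha\mathcal E_k$. Therefore $\mathcal E_k\le c_1t^\alpha(\mathcal E_k\mathcal E_{k+1})^{1/2}$. As $\mathcal E_{n+1}=1$, this yields
\[
|\E\mathcal I|=\lim_{s\downarrow0}\|w^1_s\|_{\gamma_s}\le\mathcal E_1^{1/2}\le(c_1t^\alpha)^n .
\]

(b) Moments. Ordering the $mn$ time variables expresses $\mathcal I^m$ as a sum of $(mn)!/(n!)^m\le m^{mn}$ integrals of the same type, each of length $mn$. By (a), $\E\mathcal I^m\le(c_1mt^\alpha)^{mn}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

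In the first two subsections $b$ is regular and satisfies $(H)$. Since $(H)$ is invariant under time shifts, estimates proved from time $0$ hold from any initial time.

\subsection{Decoupling a group of particles}

For $S\subset\{1,\dots,N\}$, let $x^{[S]}$ be obtained from $x$ by replacing the components in $S$ with $0$. Define the decoupled drift
\[
b^{S,i}_t(x):=1_{\{i\notin S\}}\,b^i_t(x^{[S]}).
\]
Let $X$ and $X^S$ solve \eqref{E} from the same point $x$, with drifts $b$ and $b^S$ respectively. The components of $X^S$ in $S$ form a process $Z$ as in Section 2, with $|S|$ particles. They are independent of the other components. The latter solve a regular system of $N-|S|$ particles, which satisfies $(H)$ with the same $p,\kappa$ and a submatrix of $\Xi$.

With $g:=b-b^S$, Girsanov's theorem gives, for nonnegative functionals $F$ of the path on $[0,t]$,
\begin{equation}\label{GI}
\E F(X)=\E[R_SF(X^S)],\qquad R_S:=\e^{\int_0^t\langle g_s(X^S_s),\dd W_s\rangle-\frac12\int_0^t|g_s(X^S_s)|^2\dd s}.
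\end{equation}
Fix $\theta_0=\theta_0(d,p,\kappa)\in(0,1]$ with $24c_0\kappa^2\theta_0^{2\alpha}\le\alpha$.

\begin{lem}\label{L4}
Let $t\le\theta_0/(1+\lambda)$. For every $S$,
\begin{equation}\label{R1}
\E R_S^2\le\e^{|S|}.
\end{equation}
For all $a_i\in[0,1]$ and measurable $f^i$ with $\|f^i\|_{(i)}\le\kappa$,
\begin{equation}\label{R2}
\E\exp\Big[12\sum_ia_i\int_0^t|f^i_s(X_s)|^2\dd s\Big]\le\exp\Big[2\sum_ia_i\Big].
\end{equation}
\end{lem}

\begin{proof}
We use induction on $N$, the empty system being trivial. Suppose that \eqref{R2} holds for all regular systems of fewer than $N$ particles satisfying $(H)$ with the given $p,\kappa$. Let $S\ne\emptyset$.

(a) Proof of \eqref{R1}. Let $M$ be the stochastic integral in \eqref{GI}, and put $G_i:=\int_0^t|g^i_s(X^S_s)|^2\dd s$. Write $R_S^2=\e^{2M-4\langle M\rangle}\e^{3\langle M\rangle}$. Two applications of the Cauchy--Schwarz inequality give
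\[
\E R_S^2\le\big(\E\e^{6\langle M\rangle}\big)^{1/2}\le\big(\E\e^{12\sum_{i\in S}G_i}\big)^{1/4}\big(\E\e^{12\sum_{i\notin S}G_i}\big)^{1/4}.
\]
For $i\in S$ we have $\|g^i\|_{(i)}\le\kappa$. Condition on the paths of the particles outside $S$. Then $g^i$ becomes a time dependent function of the particles in $S$, with the same bound on its norm. By Lemma \ref{L2}, the first expectation is at most $\e^{|S|/2}$.

For $i\notin S$, $(H)$ gives $\|g^i\|_{(i)}\le\kappa\sigma_i$, where $\sigma_i:=\sum_{l\in S}\xi_{il}$. The bounds on rows and columns give $\sigma_i\le1$ and $\sum_i\sigma_i^2\le\sum_i\sigma_i\le|S|$. Now condition on the paths of the particles in $S$, and apply the induction hypothesis to the others, with $a_i=\sigma_i^2$ and $f^i=g^i/\sigma_i$ (or $f^i=0$ if $\sigma_i=0$). The second expectation is thus at most $\e^{2|S|}$. Hence $\E R_S^2\le\e^{5|S|/8}$.

(b) Proof of \eqref{R2}. By \eqref{GI}, step (a), and Lemma \ref{L2} applied conditionally with $A^2=24\kappa^2$,
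\begin{align*}
\E\e^{12\sum_{i\in S}\int_0^t|f^i_s(X_s)|^2\dd s}
&\le(\E R_S^2)^{1/2}\Big(\E\e^{24\sum_{i\in S}\int_0^t|f^i_s(X^S_s)|^2\dd s}\Big)^{1/2}\\
&\le\e^{\frac5{16}|S|+\frac14|S|}\le\e^{|S|}.
\end{align*}
This also holds for $S=\emptyset$. Choose $S$ at random, independently of $X$, by including each $i$ independently with probability $a_i$. The exponent on the left of \eqref{R2} is the average over $S$ of the exponent just considered. By Jensen's inequality, the left side of \eqref{R2} is at most the average of $\e^{|S|}$, which is
\[
\prod_i\{1+(\e-1)a_i\}\le\e^{2\sum_ia_i}.\qedhere
\]
\end{proof}

\subsection{The derivative process}

Let $X_{s,t}(x)$ be the flow of \eqref{E}, and let $J_{s,t}(x):=\nabla X_{s,t}(x)$, with $d\times d$ blocks $J^{ij}_{s,t}=\nabla_jX^i_{s,t}$. It solves
\begin{equation}\label{J0}
\partial_tJ_{s,t}=\{\nabla b_t(X_{s,t})-\lambda I\}J_{s,t},\qquad J_{s,s}=I .
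\end{equation}

\begin{prp}\label{P}
For $m\ge1$, there are $\omega_m$ and $C$ of the form stated in Theorem \ref{T1} such that, for all $x,i,j$ and $0\le s\le t\le T$,
\begin{equation}\label{J1}
\|J^{ij}_{s,t}(x)\|_m\le6\e^{\omega_m(t-s)}\Pi_{ij},\qquad
\Big\|\sup_{r\in[s,T]}|J^{ij}_{s,r}(x)|\Big\|_m\le C\,\Pi_{ij}.
\end{equation}
\end{prp}

\begin{proof}
Increasing $m$, we may assume that it is an integer with $m\alpha>1$.

(a) Short times. Let $t\le\theta_0/(1+\lambda)$. As $\nabla b$ is bounded, iteration of \eqref{J0} gives the absolutely convergent series
\[
\e^{\lambda t}J^{ij}_{0,t}=1_{\{i=j\}}I+\sum_{n\ge1}\ \sum_{\mathbf i}\mathcal T_{\mathbf i}(X).
\]
Here $\mathbf i=(i_0,\dots,i_n)$ runs over the sequences with $i_0=j$ and $i_n=i$, and
\[
\mathcal T_{\mathbf i}(X):=\int_{0<t_1<\dots<t_n<t}\nabla_{i_{n-1}}b^{i_n}_{t_n}(X_{t_n})\cdots\nabla_{i_0}b^{i_1}_{t_1}(X_{t_1})\,\dd t_1\cdots\dd t_n .
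\]
Define $f^{kk}:=b^k$, and $f^{kl}_t(x):=b^k_t(x)-b^k_t(x^{[\{l\}]})$ for $l\ne k$. Then
\[
\nabla_lb^k=\nabla_lf^{kl},\qquad\|f^{kl}\|_{(k)}\le\kappa(I+\Xi)_{kl}.
\]
Fix $\mathbf i$ and take $S=\{i_0,\dots,i_n\}$, so that $|S|\le2n$. By \eqref{GI} and \eqref{R1},
\[
\|\mathcal T_{\mathbf i}(X)\|_m\le\e^n\|\mathcal T_{\mathbf i}(X^S)\|_{2m}.
\]
Condition on the paths of the particles outside $S$. Since these paths are continuous, the $f^{i_ki_{k-1}}$ become regular functions of time and of the particles in $S$, with the same bounds on their norms. All derivatives in $\mathcal T_{\mathbf i}$ act on particles in $S$. So each of the $d^2$ entries of $\mathcal T_{\mathbf i}(X^S)$ is a sum of $d^{n-1}$ integrals covered by Lemma \ref{L3}. With $c_2:=2\e d^2c_1m\kappa$, it follows that
\[
\|\mathcal T_{\mathbf i}(X)\|_m\le(c_2t^\alpha)^n\prod_{k=1}^n(I+\Xi)_{i_ki_{k-1}}.
\]
Summing over $\mathbf i$ and $n$, we arrive at
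\begin{equation}\label{J2}
\sup_x\big\|\e^{\lambda t}J^{ij}_{0,t}(x)-1_{\{i=j\}}I\big\|_m\le\sum_{n\ge1}(c_2t^\alpha)^n\big((I+\Xi)^n\big)_{ij}.
\end{equation}

(b) Arbitrary times. Say that a nonnegative matrix has \emph{size} $a$ if it is bounded entrywise by $F(\Xi)$, for a power series $F$ with nonnegative coefficients and $F(2)\le a$. Sizes add under sums and multiply under products of matrices. A matrix of size $a$ is bounded entrywise by $2a\Pi$, because the $n$-th coefficient of $F$ is at most $a2^{-n}$.

Choose $\theta_1\le\theta_0$ with $c_2\theta_1^\alpha\le\frac16$, and let $\theta:=\theta_1/(1+\lambda)$. For $t\le\theta$, the right side of \eqref{J2} has size $\sum_{n\ge1}(3c_2t^\alpha)^n\le6c_2t^\alpha\le1$.

Let $A(s,t)_{ij}:=\sup_x\|J^{ij}_{s,t}(x)\|_m$. For $s\le r\le t$ we have $J_{s,t}=J_{r,t}(X_{s,r})J_{s,r}$, and $J_{r,t}(\cdot)$ is independent of $\F_r$. Hence $A(s,t)\le A(r,t)A(s,r)$ entrywise. Divide $[s,t]$ into at most $1+(t-s)/\theta$ intervals of length at most $\theta$. Then $\e^{\lambda(t-s)}A(s,t)$ has size
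\[
(1+6c_2\theta^\alpha)^{1+(t-s)/\theta}\le\exp\big[1+c(1+\lambda)^{1-\alpha}(t-s)\big],\qquad c:=6c_2\theta_1^{\alpha-1}.
\]
Since $2\e<6$, the first estimate in \eqref{J1} follows.

(c) The supremum. For $s\le r\le t\le T$ with $t-r\le\theta$, write
\[
J_{s,t}-J_{s,r}=\{J_{r,t}(X_{s,r})-I\}J_{s,r}.
\]
By \eqref{J2}, the matrix of the numbers $\sup_x\|J^{ij}_{r,t}(x)-1_{\{i=j\}}I\|_m$ has size $6c_2(t-r)^\alpha+\lambda(t-r)$. Together with (b), this gives
\[
\|J^{ij}_{s,t}(x)-J^{ij}_{s,r}(x)\|_m\le C(t-r)^\alpha\,\Pi_{ij}.
\]
By the triangle inequality the restriction $t-r\le\theta$ can be dropped, with a larger $C$. Since $m\alpha>1$ and $\Pi_{ii}\ge\frac12$, Kolmogorov's continuity estimate gives the second bound in \eqref{J1}.
\end{proof}

\subsection{Passage to singular drifts}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $b$ satisfy $(H)$ and fix $T>0$. Let $X^{(\ell)}_{s,t}$ and $J^{(\ell)}_{s,t}$ be the flow and its derivative for the mollified drift $b^{(\ell)}$. Proposition \ref{P} applies uniformly in $\ell$.

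(a) We claim that every $u$-solution $Y$ satisfies
\begin{equation}\label{C1}
\lim_{\ell\to\infty}\int_0^T|(b_s-b^{(\ell)}_s)(Y_s)|^2\dd s=0\quad\text{in probability}.
\end{equation}
First consider $Z$ in place of $Y$, with any initial law. For $s>0$ the law of $Z_s$ has a density, so the integrand tends to $0$ a.e. Choose $r\in(2,p]$ with $rd<2p$. By \eqref{G0}, $(b-b^{(\ell)})(Z)$ is bounded in $L^r([0,T]\times\Omega)$. Hence the integral tends to $0$ in $L^1(\PP)$.

For general $Y$, let $\tau_k:=T\wedge\inf\{t:\int_0^t|b_s(Y_s)+u_s|^2\dd s\ge k\}$. By Girsanov's theorem, under a measure equivalent to $\PP$, the process $Y$ agrees up to time $\tau_k$ with a process of the type $Z$. So \eqref{C1} holds with $\tau_k$ in place of $T$. Since $\PP(\tau_k=T)\to1$, the claim follows.

(b) Variation of constants. Put $h^\ell_s:=(b_s-b^{(\ell)}_s)(Y_s)$. Then $Y$ is a $(u+h^\ell)$-solution for the drift $b^{(\ell)}$. After subtracting $W$, these equations are pathwise ODEs with a smooth vector field. Differentiating $s\mapsto X^{(\ell)}_{s,t}(Y_s)$ gives Alekseev's formula
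\begin{equation}\label{C2}
Y_t-X^{(\ell)}_{0,t}(Y_0)=\int_0^tJ^{(\ell)}_{s,t}(Y_s)u_s\,\dd s+\int_0^tJ^{(\ell)}_{s,t}(Y_s)h^\ell_s\,\dd s .
\end{equation}
Uniformly in $t\le T$, the last integral is bounded by
\[
\Big(\int_0^T\sup_{t\in[s,T]}|J^{(\ell)}_{s,t}(Y_s)|^2\dd s\Big)^{1/2}\Big(\int_0^T|h^\ell_s|^2\dd s\Big)^{1/2}.
\]
As $J^{(\ell)}_{s,\cdot}(\cdot)$ is independent of $\F_s$, \eqref{J1} shows that the first factor is bounded in $L^2(\PP)$, uniformly in $\ell$. By \eqref{C1} the product tends to $0$ in probability. Taking $u=0$, we see that every solution $X$ satisfies
\begin{equation}\label{C3}
\lim_{\ell\to\infty}\sup_{t\le T}|X_t-X^{(\ell)}_{0,t}(X_0)|=0\quad\text{in probability}.
\end{equation}

(c) Proof of (1). By \eqref{C3}, solutions are unique and strong. Lemma \ref{L2} verifies Novikov's condition for $b(Z)$ on every interval of length $\theta_0/(1+\lambda)$, uniformly in the starting point. Hence Girsanov's theorem provides, on some probability space, a solution on $[0,T]$ with the prescribed initial law. By \eqref{C3} it is a nonanticipative measurable functional of its initial value and its driving noise. The same functional of the given pair $(X_0,W)$ is a solution on the given space. By uniqueness, $T$ may be sent to infinity.

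(d) Proof of (2) and (3). With $V_r:=X_0+r(Y_0-X_0)$ we have
\[
X^{(\ell)}_{0,t}(Y_0)-X^{(\ell)}_{0,t}(X_0)=\int_0^1J^{(\ell)}_{0,t}(V_r)(Y_0-X_0)\dd r .
\]
Combining this with step (b), we find that
\[
\int_0^1J^{(\ell)}_{0,t}(V_r)(Y_0-X_0)\dd r+\int_0^tJ^{(\ell)}_{s,t}(Y_s)u_s\,\dd s\ \longrightarrow\ Y_t-X_t
\]
in probability, uniformly in $t\le T$. Conditioning on $\F_s$ and using \eqref{J1}, we get
\[
\big\|J^{(\ell),ij}_{s,t}(Y_s)u^j_s\big\|_m\le6\e^{\omega_m(t-s)}\Pi_{ij}\|u^j_s\|_m .
\]
The initial term is bounded in the same way, by conditioning on $\F_0$. Minkowski's inequality and Fatou's lemma now give \eqref{M1}. Using the second bound in \eqref{J1} instead gives \eqref{M2}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
For the Wasserstein estimate, apply \eqref{M1} with $u=0$ to an optimal coupling of $\mu$ and $\nu$, and recall that $\Pi$ is a contraction on $\ell^m$.

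To prove \eqref{EC} we use Bismut's variation \cite{Bi}. First let $b$ be regular. For $x,y\in(\R^d)^N$ put
\[
\chi_s:=\frac{\int_0^s\e^{-2\omega r}\dd r}{\int_0^t\e^{-2\omega r}\dd r},\qquad x_s:=x+\chi_s(y-x),\qquad Y_s:=X_{0,s}(x_s).
\]
Then $Y_0=x$ and $Y_t=X_{0,t}(y)$. On $[0,t]$, $Y$ is a $u$-solution for the bounded process $u_s:=\chi_s'J_{0,s}(x_s)(y-x)$. Let $\Q$ be the Girsanov measure under which $W+\int_0^\cdot u_s\dd s$ is a Brownian motion on $[0,t]$. The law of $Y_t$ is $P_t^*\delta_y$ under $\PP$, and $P_t^*\delta_x$ under $\Q$. By \eqref{J1} and the contraction property of $\Pi$,
\begin{align*}
\Ent(P_t^*\delta_y|P_t^*\delta_x)&\le\Ent(\PP|\Q)=\frac12\E\int_0^t|u_s|^2\dd s\\
&\le18|x-y|^2\int_0^t(\chi_s')^2\e^{2\omega s}\dd s=\frac{18|x-y|^2}{\int_0^t\e^{-2\omega s}\dd s}.
\end{align*}
Relative entropy is jointly lower semicontinuous for weak convergence, so by \eqref{C3} this extends to every $b$ satisfying $(H)$. It is also jointly convex, so integration against an optimal coupling gives \eqref{EC}.
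\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
We follow the coupling argument of \cite{DGW}. Realize the solution $X$ starting at $x$ on Wiener space. Let $\Ent(Q|P^x)<\infty$ and set $\Q:=\frac{\dd Q}{\dd P^x}(X)\,\PP$. By F\"ollmer's theorem \cite{Fo}, there is an adapted process $u$ such that $\tilde W:=W-\int_0^\cdot u_s\dd s$ is a $\Q$-Brownian motion on $[0,T]$, and
\[
\E_\Q\int_0^T|u_s|^2\dd s=2\Ent(\Q|\PP)=2\Ent(Q|P^x).
\]
Under $\Q$, the process $X$ has law $Q$ and is a $u$-solution driven by $\tilde W$. The solution $\tilde X$ of \eqref{E} driven by $\tilde W$ and starting at $x$ has law $P^x$. By \eqref{M2} with $m=2$,
\[
\sum_i\E_\Q\sup_{s\le T}|X^i_s-\tilde X^i_s|^2\le C^2T\,\E_\Q\int_0^T|u_s|^2\dd s,
\]
which proves \eqref{TP}. For \eqref{TM}, take $T=t$ and $\Q:=\frac{\dd\nu}{\dd P_t^*\delta_x}(X_t)\,\PP$. Then \eqref{M1} and the Cauchy--Schwarz inequality give
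\[
\E_\Q|X_t-\tilde X_t|^2\le36\Big(\int_0^t\e^{2\omega s}\dd s\Big)\E_\Q\int_0^t|u_s|^2\dd s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
By uniqueness, $(P_t^*)$ is a Markov semigroup. The process $Z$ is a $u$-solution with $u=-b(Z)$. So \eqref{M1} and \eqref{G0} show that $P_t^*\delta_0$ has a finite second moment. By (1), $P_t^*$ then acts on the complete space of measures with finite second moment, and is a strict contraction in $\W_2$ for large $t$. Its fixed point $\pi$ is invariant for the whole semigroup. Since $P_t^*\delta_x\to\pi$ for every $x$, there is no other invariant probability measure.

By \eqref{TM}, every $P_t^*\delta_x$ satisfies Talagrand's inequality with constant $36/|\omega|$. This inequality, with a fixed constant, is preserved under weak limits \cite[Lemma 2.2]{DGW}, so it holds for $\pi$. Inserting it in \eqref{EC} with $\nu=\pi$ gives the last estimate.
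\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}
(a) One particle. Let $U$ solve \eqref{E} with $N=1$, with any initial law and a drift of norm at most $\kappa$. We claim that, for $f$ on $\R^d$,
\begin{equation}\label{K1}
\E|f(U_t)|^2\le C(t\wedge1)^{-d/p}\|f\|_{\Lp}^2,\qquad C=C(d,p,\kappa,\lambda).
\end{equation}
For $k>1$, the computation in step (a) of Lemma \ref{L4} gives
\[
\E\big[(\e^{M-\langle M\rangle/2})^k\big]\le\big(\E\e^{(2k^2-k)\langle M\rangle}\big)^{1/2}.
\]
Take $k=p/(p-2)$. By Lemma \ref{L2} there is $\theta=\theta(d,p,\kappa,\lambda)>0$ such that, on intervals of length at most $\theta$, the Girsanov density of $U$ with respect to $Z$ is bounded in $L^k$, uniformly in the starting point. Conditioning at time $t-(t\wedge\theta)$, and using H\"older's inequality and \eqref{G0}, we obtain \eqref{K1}.

(b) Well-posedness of \eqref{IP}. Let $\mu=(\mu^j_t)$ be a measurable family of probability measures. By Minkowski's inequality, $\|\bar b^i_t(\cdot,\mu_t)\|_{\Lp}\le\kappa$. Hence, with $\mu$ frozen, each equation in \eqref{IP} has a unique strong solution by Theorem \ref{T1}(1). Denote its law at time $t$ by $\Psi^i_t(\mu)$. Coupling $\mu^j_t$ and $\nu^j_t$ maximally, and independently in $j$, we deduce from $(H)$ that
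\[
\|\bar b^i_t(\cdot,\mu_t)-\bar b^i_t(\cdot,\nu_t)\|_{\Lp}\le\kappa\max_j\|\mu^j_t-\nu^j_t\|_{var}.
\]
By Pinsker's inequality, Girsanov's theorem and \eqref{K1},
\[
\max_i\|\Psi^i_t(\mu)-\Psi^i_t(\nu)\|_{var}^2\le C\int_0^t(s\wedge1)^{-d/p}\max_j\|\mu^j_s-\nu^j_s\|_{var}^2\dd s .
\]
The kernel is locally integrable, so Picard iteration yields a unique fixed point of $\Psi$. This gives the unique solution of \eqref{IP}. Its components are independent, since $\bar X^i$ is a functional of $(\bar X^i_0,W^i)$.

(c) The estimates. By independence and \eqref{K1}, $\E|b^i_s(\bar X_s)|^2\le C(s\wedge1)^{-d/p}$. Thus $\bar X$ is a $u$-solution with
\[
u^i_s:=\bar b^i_s(\bar X^i_s,\mu_s)-b^i_s(\bar X_s)=\E\big[b^i_s(\bar X_s)\,\big|\,\bar X^i_s\big]-b^i_s(\bar X_s).
\]
Let $\bar X_s^{(j)}$ be obtained from $\bar X_s$ by replacing $\bar X^j_s$ with an independent copy. The Efron--Stein inequality, applied conditionally on $\bar X^i_s$, gives
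\[
\E|u^i_s|^2\le\frac12\sum_{j\ne i}\E\big|b^i_s(\bar X_s)-b^i_s(\bar X^{(j)}_s)\big|^2 .
\]
In each term, condition on all variables other than $\bar X^i_s$, and apply \eqref{K1} and $(H)$. This yields
\[
\|u^i_s\|_2\le C(s\wedge1)^{-d/(2p)}r_i .
\]
The first assertion now follows from \eqref{M2}. The second follows from \eqref{M1}, because $\int_0^t\e^{\omega(t-s)}(s\wedge1)^{-d/(2p)}\dd s$ is bounded in $t$ when $\omega<0$.
\end{proof}

\end{document}
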